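\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath}
\usepackage[ruled,linesnumbered,algo2e,vlined]{algorithm2e}

\newcommand{\height}{\mathit{height}}
\newcommand{\lpf}{\mathrm{lpf}}
\newcommand{\lrs}{\mathrm{lrs}}
\newcommand{\LZHB}[1]{\textsf{LZHB#1}}

\title{Greedy height-bounded Lempel-Ziv encodings without periodicity}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data compression}
\keywords{Lempel-Ziv parsing, data compression, suffix trees}

\begin{document}
\maketitle

\begin{abstract}
  In a height-bounded LZ encoding, each symbol of the text can be recovered by
  following at most $h$ references. Bannai et al.\ (ESA 2024) showed that the greedy
  such encoding of a string of length $n$ with $\sigma$ distinct symbols can be
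  computed online in $O(n\log\sigma)$ time and $O(n)$ space. Most of the difficulty in
  their proof comes from phrases that overlap their sources, for which they use a
  pattern matching algorithm, a periodicity lemma, and a case analysis.

  We give a shorter proof of the same theorem that needs none of these. Each phrase is
  an ordinary LZ77 phrase of a masked copy of the text, and overlapping sources are
  found by running the standard LZ77 procedure on a short window. The only tool is the
  online suffix tree. In a separate argument, we also remove the $\log\sigma$ factor
  offline for linearly-sortable alphabets, which answers a question of Bannai et al.\
  for this encoding.
\end{abstract}

\section{Introduction}\label{sec:introduction}
LZ77~\cite{ZL77} and its relatives describe a string as a sequence of {\em phrases},
each of which is a single symbol or a copy of something that starts earlier. Such
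descriptions are very small on repetitive data, but reading one symbol may require
following a long chain of copies. The length of the longest chain is called the
{\em height} of the encoding.

Kreft and Navarro~\cite{KN10} considered imposing a limit $h$ on the height during
compression, and the idea was developed independently by Bannai et
al.~\cite{BFHMP24} and by Lipt\'ak et al.~\cite{LMN24}. The limit has a price: even a
polylogarithmic $h$ can increase the number of phrases by a factor of
$\Omega(\log n/\log\log n)$~\cite{SF26}, and minimizing the number of phrases is
NP-hard~\cite{CU24}. The natural heuristic is to make each phrase, from left to right,
as long as the limit allows. Lipt\'ak et al.\ do this in $O(n\log^3 n)$ time and linear
space using dynamic range searching. The main algorithmic theorem of Bannai et
al.~\cite[Section~4.3]{BFHMP24}, who call the greedy encoding \LZHB{3}, improves the
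time to $O(n\log\sigma)$. Theirs is the simplest proof of this bound that we know.

Their algorithm masks the positions of height $h$ and keeps a suffix tree of the masked
prefix parsed so far. The tree gives the longest match $x$ that ends before the current
phrase. To find longer, overlapping matches, they determine how far back the heights
stay below $h$, and list the occurrences of $x$ near the start of the phrase with the
Knuth-Morris-Pratt algorithm~\cite{KMP77}. They then distinguish zero, one, and several
occurrences. In the last case, a periodicity lemma shows that the occurrences form an
arithmetic progression and all extend equally far.

\subparagraph{Contributions.}
We show that overlapping matches need no machinery of their own.
\begin{enumerate}
  \item We reprove the theorem of Bannai et al.\ in full (\cref{thm:main}). The
        algorithm is deterministic and online, works over general ordered alphabets,
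        allows overlaps, and returns leftmost sources. The masking, and the remark that
        a longer match must start within $|x|$ positions of the phrase, are taken
        from~\cite{BFHMP24}. Our simplification is to state the whole search, overlaps
        included, as one LZ77 query on the masked text, and to finish that query with
        the usual LZ77 procedure on a temporary suffix tree (\cref{lem:lpf}). This
        removes the pattern matcher, the periodicity lemma, the separate test on
        heights, and the three cases. The LZ77 procedure itself is standard (see,
        e.g.,~\cite{SMI24}), and indexing only a local block for nearby sources is
        familiar from lightweight LZ77 parsing~\cite{KKP13}.
  \item Bannai et al.\ ask whether the $\log\sigma$ factor can be removed. We show that
        for \LZHB{3} it can, if the alphabet is linearly sortable and the string is
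        given in advance (\cref{thm:linear}). Here we mark nodes of a static suffix
        tree that we locate with weighted ancestor queries~\cite{BKPR21}. Such queries
        are used for other greedy parsings in~\cite{BFHMP24,SNYI25}. The proof of
        \cref{thm:main} does not depend on this part.
\end{enumerate}

\section{Preliminaries}\label{sec:prelims}
\subsection{Strings}
For a string $w$, we write $w[i..j]=w[i]\cdots w[j]$ and $w[i..j)=w[i..j-1]$.
A string $x$ {\em occurs} at $i$ in $w$ if $w[i..i+|x|)=x$. We denote by $\lpf_w(b)$
the length of the longest prefix of $w[b..|w|]$ that occurs at a position smaller than
$b$, with $\lpf_w(1)=0$. We denote by $\lrs(w)$ the length of the longest suffix of $w$
that occurs at least twice in $w$. Thus the suffix of length $k\geq 1$ has a second
occurrence if and only if $\lrs(w)\geq k$.

The input is a string $T$ of length $n$ with at most $\sigma$ distinct symbols, where
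$\sigma\geq2$. We work in the word RAM and assume that two symbols can be compared in
constant time. The alphabet is {\em linearly sortable} if the symbols of $T$ can be
sorted in $O(n)$ time.

We use the following facts on the suffix tree of a string $w$ with $O(\sigma)$ distinct
symbols; see~\cite{Gusfield97} for background.
\begin{enumerate}
  \item\label{prop:online}
        Ukkonen's algorithm~\cite{Ukkonen95} maintains the tree while symbols are
        appended to $w$, in $O(|w|\log\sigma)$ total time and $O(|w|)$ space. After
        each symbol it knows $\lrs(w)$, which is the string depth of its active point.
  \item\label{prop:query}
        A {\em prefix query} with a string $P$ returns the length $m$ of the longest
        prefix of $P$ that occurs in $w$, and the leftmost occurrence of that prefix.
        It is a walk from the root that reads at most $m+1$ symbols of $P$ and takes
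        $O((m+1)\log\sigma)$ time. (Each node stores the smallest leaf label below it.
        Ukkonen's algorithm creates leaves in increasing order of label, so this value
        never changes once the node exists.)
\end{enumerate}

\subsection{LZ encodings and random access}
An {\em LZ-like encoding} of $T$ cuts $T$ into phrases. A phrase of length $1$ is a
{\em literal} and is stored as $(1,c)$, where $c$ is its symbol. A phrase
$T[b..b+\ell)$ with $\ell\geq2$ is stored as $(\ell,s)$, where the {\em source} $s<b$
is an occurrence of the phrase. The source may overlap the phrase. Position $i$ of such
a phrase has the same symbol as its {\em parent} $s+((i-b)\bmod(b-s))$, which lies to
the left of $b$. To access $T[i]$, one follows parents until a literal is reached.

\section{Height bounded LZ-like encodings}\label{sec:lzhb}
The definitions in this section are those of~\cite{BFHMP24}. A literal has height $0$,
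and a position $i$ in a phrase $(\ell,s)$ with $\ell\geq2$ that starts at $b$ has
\begin{equation}\label{eq:height}
  \height(i)=\height\bigl(s+((i-b)\bmod(b-s))\bigr)+1 .
\end{equation}
For an integer $h\geq0$, an encoding is {\em $h$-bounded} if no height exceeds $h$.

Suppose that $T[1..b)$ has been given an $h$-bounded encoding. The parents of a next
phrase $(\ell,s)$ would be exactly the positions in $[s,\min(b,s+\ell))$. We therefore
call $s<b$ a {\em valid source} for length $\ell$ if $T[s..s+\ell)=T[b..b+\ell)$ and
all of these positions have height less than $h$. A source that is valid for some
length is valid for all shorter lengths. The greedy encoding chooses the phrase at $b$
as follows.
\begin{description}
  \item[\LZHB{3}] Let $\ell$ be the largest length that has a valid source, or $0$ if
        there is none. If $\ell\geq2$, the phrase is $(\ell,s)$, where $s$ is the
        leftmost valid source for $\ell$. Otherwise it is the literal $(1,T[b])$.
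\end{description}

\section{Efficient parsing algorithms for height-bounded encodings}\label{sec:parsing}
Let $\$$ be a symbol that does not occur in $T$. When $T[1..b)$ has been encoded, let
$W_b$ be the string of length $n$ obtained from $T$ by writing $\$$ at every position
$i<b$ of height $h$. Since $W_b[b..n]=T[b..n]$ contains no $\$$, an occurrence of a
prefix of $T[b..n]$ in $T$ survives in $W_b$ exactly when it avoids these positions.
This is the definition of a valid source, so we have the following.

\begin{observation}\label{obs:mask}
  A position $s<b$ is a valid source for length $\ell$ if and only if
  $W_b[b..b+\ell)$ occurs at $s$ in $W_b$. In particular, the largest length with a
  valid source is $\lpf_{W_b}(b)$.
\end{observation}

\subsection{An $O(n\log\sigma)$ time algorithm for \LZHB{3}}\label{sec:online}
The usual way to find an LZ77 phrase is to append its symbols to the suffix tree for as
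long as the appended part has a second occurrence. We cannot do this in the tree of
$W_b[1..b)$, because we learn which of those symbols must be masked only when the phrase
is complete. We do it instead in a small tree that is then thrown away.

\begin{lemma}\label{lem:lpf}
  Let $W$ be a string of length $n$ with $O(\sigma)$ distinct symbols, let
  $b\in[1,n]$, and let $\ell=\lpf_W(b)$. Given the suffix tree of $W[1..b)$, we can
  compute $\ell$ and, if $\ell>0$, the leftmost occurrence of $W[b..b+\ell)$ in $W$, in
  $O((\ell+1)\log\sigma)$ time and $O(\ell+1)$ extra space. The given tree is not
  modified, and no position beyond $b+\ell$ is read.
\end{lemma}
\begin{proof}
  A prefix query gives the length $m\leq\ell$ of the longest prefix of $W[b..n]$ that
  occurs in $W[1..b)$. Let $a=b-m\geq1$. Then
  \begin{equation}\label{eq:window}
    \text{no prefix of $W[b..n]$ longer than $m$ occurs to the left of $a$,}
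  \end{equation}
  as the first $m+1$ symbols of such an occurrence would lie inside $W[1..b)$.
  Hence, for $m\leq k\leq n-b$,
  \[
    \ell>k
    \iff W[b..b+k]\text{ occurs at a position in }[a,b)
    \iff \lrs(W[a..b+k])>k .
  \]
  So we build a temporary suffix tree of $W[a..b+m)$ and append $W[b+k]$ for
  $k=m,m+1,\ldots$, until the test on the right fails or $b+k>n$. The final value of
  $k$ is $\ell$.

  If $\ell=m$, the first query has already returned the leftmost occurrence. If
  $\ell>m$, then by~\eqref{eq:window} a prefix query with $W[b..b+\ell)$ in the
  temporary tree returns it, shifted by $a-1$. That tree receives at most
  $m+\ell+1\leq2\ell+1$ symbols, so the bounds follow from
  Properties~\ref{prop:online} and~\ref{prop:query}.
\end{proof}

\begin{theorem}[Bannai et al.~\cite{BFHMP24}]\label{thm:main}
  For every $h\geq0$, the $h$-bounded \LZHB{3} encoding of a string of length $n$ over
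  a general ordered alphabet can be computed online in $O(n\log\sigma)$ time and $O(n)$
  space.
\end{theorem}
\begin{proof}
  We keep $W_b$, the heights of the positions before $b$, and the suffix tree of
  $W_b[1..b)$. By \cref{obs:mask}, \cref{lem:lpf} applied to $W_b$ gives the phrase at
  $b$. Then, for each position of the phrase in turn, we compute its height in constant
  time, replace its symbol by $\$$ if the height is $h$, and append the result to the
  tree.

  Finding a phrase takes $O(\log\sigma)$ time per symbol of the phrase and reads at
  most one symbol past its end. The main tree receives $n$ symbols in all. The total is
  therefore $O(n\log\sigma)$ time and $O(n)$ space.
\end{proof}

For example, let $T=\mathtt{abcabababacabab}$ and $h=2$. The first four phrases are
$(1,\mathtt{a})$, $(1,\mathtt{b})$, $(1,\mathtt{c})$, $(2,1)$. At $b=6$ the main tree
gives $m=2$, so the temporary tree starts at $a=4$. Appending
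$\mathtt{a},\mathtt{b},\mathtt{a},\mathtt{c}$ to $\mathtt{abab}$ gives the $\lrs$
values $3,4,5,0$, and the phrase is $(5,4)$. All of its positions have height $2$, so
$W_{11}=\mathtt{abcab\$\$\$\$\$cabab}$. The last two phrases are $(3,3)$ and $(2,1)$.
The complete algorithm is listed in \cref{appendix:pseudocode}.

\subsection{A linear time algorithm for \LZHB{3}}\label{sec:offline}
This subsection alone uses one more tool. For a string over a linearly-sortable
alphabet, the suffix tree can be built in linear time~\cite{Farach97}. After
linear-time preprocessing, one can find in constant time the {\em locus} of any
substring given by its endpoints, that is, the highest node whose label begins with
that substring~\cite{BKPR21}.

\begin{theorem}\label{thm:linear}
  For every $h\geq0$, the $h$-bounded \LZHB{3} encoding of a string of length $n$ over
  a linearly-sortable alphabet can be computed in $O(n)$ time and space.
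\end{theorem}
\begin{proof}
  We build this structure for the reversal of $T$ followed by a unique end marker. For
  a nonempty substring $y$ of $T$, let $v(y)$ be the locus of its reversal. Let $d(u)$
  be the string depth of a node $u$, and count each node as its own ancestor. For
  nonempty substrings $x$ and $y$ of $T$,
  \begin{equation}\label{eq:suffix}
    y\text{ is a suffix of }x
    \iff v(y)\text{ is an ancestor of }v(x)\text{ and }|y|\leq|x| .
  \end{equation}
  In particular, substrings of equal length can be tested for equality in constant time.

  We first describe a replacement for the main tree. For $j<b$, let $x_j$ be the
  longest suffix of $T[1..j]$ whose positions all have height less than $h$. Thus
  $|x_j|=0$ if $\height(j)=h$, and $|x_j|=|x_{j-1}|+1$ otherwise, where $x_0$ is empty.
  A substring $y$ of $T$ has an occurrence in $W_b$ ending at $j$ exactly when it is a
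  suffix of $x_j$. If $x_j$ is nonempty, we say that $j$ {\em offers} the value
  $\min(|x_j|,d(u))$ to every non-root ancestor $u$ of $v(x_j)$.
  By~\eqref{eq:suffix}, $y$ is a suffix of $x_j$ if and only if $j$ offers at least
  $|y|$ to $v(y)$.

  Each node lists, in order of $j$, the offers that exceed all its earlier offers,
  together with their positions $j$. The last entry at $v(y)$ then tells us in constant
  time whether $y$ occurs in $W_b[1..b)$. If it does, the first entry of value at least
  $|y|$ gives the end of the leftmost occurrence. The values are increasing positive
  integers, so this entry is among the first $|y|$.

  Once $\height(j)$ is known, and if $x_j$ is nonempty, we climb from $v(x_j)$ and add
  the offers of $j$ to the lists. We stop at the root or at the first node where the
  offer is no improvement. Stopping there is correct, because a position offers the
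  largest possible value $d(u)$ to every proper non-root ancestor $u$ of its starting
  node. Hence all non-root nodes above a node with an earlier offer already have their
  largest value. Every step of a climb other than the first and the last gives a node
  its largest value for the first time, so all climbs take $O(n)$ time and space in
  total.

  To compute the phrase at $b$, we test the prefixes of $T[b..n]$ in order of length.
  This gives the number $m$ from the proof of \cref{lem:lpf} and, if $m>0$, the
  leftmost occurrence $s$ of $T[b..b+m)$ in $W_b$, in $O(m+1)$ time.
  By~\eqref{eq:window}, a valid source $s'$ for a greater length satisfies
  $s'\geq b-m$. Its occurrence covers all of $[s',b)$, so its condition on heights is
  just $s'\geq b-|x_{b-1}|$. We set $\ell=m$ and scan
  $s'=b-\min(m,|x_{b-1}|),\ldots,b-1$. For each $s'$, while $b+\ell\leq n$ and
  $T[s'..s'+\ell]=T[b..b+\ell]$, we increment $\ell$ and set $s=s'$. At the end, $\ell$
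  is the largest length with a valid source, and $s$ is the leftmost such source. Each
  test increases $\ell$ or advances $s'$, so the time is proportional to the length of
  the phrase. Summing over the phrases gives $O(n)$.
\end{proof}

\section{Discussion}
The height bound enters the proof of \cref{thm:main} only through the choice of
positions to mask, and \cref{lem:lpf} is a statement about plain LZ77. The same search
therefore serves any rule that forbids positions once their phrase is fixed. This
includes the variant of~\cite{LMN24}, in which every phrase ends with an explicit
symbol.

For $h\geq n$, \LZHB{3} is the LZ77 parsing, which requires $\Omega(n\log\sigma)$
comparisons over a general ordered alphabet~\cite{Kosolobov15}. The bound in
\cref{thm:main} is thus optimal in that model, and \cref{thm:linear} needs some
assumption on the alphabet. We have not addressed the greedier heuristic
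of~\cite{LMN24}, which also minimizes the maximum height over all sources of each
phrase. Can it be computed in near-linear time?

\appendix
\section{Pseudo code}\label{appendix:pseudocode}
\begin{algorithm2e}[H]
  \caption{The algorithm of \cref{thm:main}. The string $W$ equals $T$, except where
    it has been overwritten, and $\mathit{prefq}$ denotes a prefix query.}
  $\mathcal{T}\gets$ suffix tree of the empty string; $b\gets1$\;
  \While{$b\leq n$}{
    $(m,s)\gets\mathcal{T}.\mathit{prefq}(W[b..n])$; $a\gets b-m$; $\ell\gets m$\;
    $\mathcal{S}\gets$ suffix tree of $W[a..b+m)$\;
    \While{$b+\ell\leq n$}{
      $\mathcal{S}.\mathit{append}(W[b+\ell])$\;
      \leIf{$\mathcal{S}.\lrs>\ell$}{$\ell\gets\ell+1$}{\textbf{break}}
    }
    \lIf{$\ell>m$}{$s\gets a-1+{}$position returned by
      $\mathcal{S}.\mathit{prefq}(W[b..b+\ell))$}
    discard $\mathcal{S}$; $\ell\gets\max(\ell,1)$\;
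    \leIf{$\ell=1$}{output $(1,W[b])$}{output $(\ell,s)$}
    \For{$i\gets b$ \KwTo $b+\ell-1$}{
      \leIf{$\ell=1$}{$H[i]\gets0$}{$H[i]\gets H[s+((i-b)\bmod(b-s))]+1$}
      \lIf{$H[i]=h$}{$W[i]\gets\$$}
      $\mathcal{T}.\mathit{append}(W[i])$\;
    }
    $b\gets b+\ell$\;
  }
\end{algorithm2e}

\end{document}
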